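\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cont}{\operatorname{cont}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Two Pile Shuffle Groups:\\ Sharp Diameter and Nearly Optimal Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \(G_n\) be the group generated by the in and out perfect shuffles of a deck of \(2n\) cards. Diaconis, Graham and Kantor determined \(G_n\) in 1983. We determine, up to a constant factor, how many shuffles and inverse shuffles are needed to reach all of its elements: the diameter is of order \(n\log n\) whenever \(n\) is not a power of \(2\). A residual commutator, taken from Marsh's work on cyclic shuffle groups, yields one short signed \(3\)-cycle. A parallel carry argument then shows that every signed \(3\)-cycle has length \(O(\log n)\). We deduce that a random sequence of in and out shuffles mixes in \(O(n\log^3n)\) steps, against a lower bound of order \(n\log n\). In particular, \(O(n\log^3 n)\) shuffles reach every attainable order without the use of inverses.
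\end{abstract}

\section{Introduction and statement of the result}
\label{sec:introduction}

Let \(N=2n\) and \(\Omega=\{0,1,\ldots,N-1\}\). We call the elements of \(\Omega\) cards. For \(a\in\{0,1\}\) and \(0\leq b<n\), set
\[
  \sigma(an+b)=2b+a,\qquad \rho(an+b)=(1-a)n+b .
\]
Permutations act on the left. The out shuffle is \(\sigma\), the in shuffle is \(\sigma\rho\), and
\[
  G=G_n=\langle\sigma,\sigma\rho\rangle .
\]
Write \(|g|\) for the length of a shortest word for \(g\) in the two shuffles and their inverses, and put \(\diam G=\max_{g\in G}|g|\).

Both shuffles commute with the reversal \(x\mapsto\bar x=N-1-x\). Its centralizer in \(\Sym(\Omega)\) is the Weyl group \(B\cong C_2\wr\Sym(n)\). The derived subgroup \(B'\) has index \(4\), and consists of the elements that are even both on \(\Omega\) and on the \(n\) pairs \(\{x,\bar x\}\). Diaconis, Graham and Kantor \cite{DGK} proved that
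\begin{equation}
  B'\leq G\leq B\qquad\text{if \(n>12\) is not a power of \(2\)},
\label{eq:dgk}
\end{equation}
and that \(G\cong C_2\wr C_d\) if \(N=2^d\).

Butler, Diaconis and Graham \cite[Section~2]{BDG} state the basic question about perfect shuffles in two parts: which orders of the deck can be reached, and by what sequence of shuffles. The first part is answered in \cite{DGK}. For a single card the second part is Elmsley's problem, solved with \(O(\log n)\) shuffles in \cite{RS,DG}. For the whole deck, counting shows that the number of shuffles must be at least of order \(n\log n\), and we know of no published upper bound specific to these generators. The proof in \cite{DGK} builds \(3\)-cycles from explicit words, but it is not directed at their length. The general theorem of Helfgott and Seress \cite{HS} on transitive groups gives \(\exp(O(\log^4n\log\log n))\); see \cite{EMST} for a recent account. Babai, Kantor and Lubotzky \cite{BKL} attained diameter \(O(n\log n)\) in \(\Sym(n)\) with generators designed for the purpose. We show that the two perfect shuffles attain this order too, for every deck size at which the group is large.

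\begin{theorem}\label{thm:diameter}
There are absolute constants \(C_1,C_2>0\) such that, whenever \(n\) is not a power of \(2\),
\[
  C_1\,n\log n\leq\diam G_n\leq C_2\,n\log n .
\]
\end{theorem}

Now toss a fair coin before each shuffle to decide between in and out, and let \(g_T\) be the product of the first \(T\) shuffles. Put \(K=B'\langle\rho\rangle\). Since \(B/B'\cong C_2\times C_2\), we have \(g_T\in\sigma^TK\), and \(G=K\cup\sigma K\) in the range of \eqref{eq:dgk}.

\begin{theorem}\label{thm:mixing}
There is an absolute constant \(C\) with the following property. Let \(n>12\) not be a power of \(2\), let \(0<\eta<1\), and let \(T\geq Cn\log^2n\,\log(n/\eta)\). Then
\[
  \frac{1-\eta}{|K|}\leq\Pr(g_T=g)\leq\frac{1+\eta}{|K|}
  \qquad\text{for all }g\in\sigma^TK .
\]
In particular, every element of \(G_n\) is a product of \(O(n\log^3n)\) in and out shuffles, with no inverses.
\end{theorem}

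As \(g_T\) takes at most \(2^T\) values, mixing requires \(T\geq(1-o(1))\,n\log_2n\). Both theorems rest on one uniform statement. A \emph{signed \(3\)-cycle} is a permutation \((x\ y\ z)(\bar x\ \bar y\ \bar z)\) with \(x,y,z\) in three different pairs.

\begin{theorem}\label{thm:three-cycles}
If \(n>12\) is not a power of \(2\), then every signed \(3\)-cycle has length \(O(\log n)\).
\end{theorem}

The starting point is an idea of Marsh \cite{Marsh}, who classified the cyclic shuffle groups on \(k\geq3\) piles. He writes a card as a word of digits followed by a residual coordinate, as in \cite{XZZZ,Zhang}. He observes that the commutator of \(\rho\) with the first of its conjugates to leave the digits is a controlled translation of the residual coordinate \cite[Proposition~3.2]{Marsh}, and he propagates this translation through the deck. That work concerns the identity of the group and does not consider word length.

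We use the same commutator for \(k=2\). Write \(N=2^dt\) with \(t\) odd. The commutator has length \(O(d)\), and \(d\) may be of order \(\log N\). In that case it can be used only a bounded number of times, so propagation one digit at a time is too slow. Section~\ref{sec:seed} produces a signed \(3\)-cycle from boundedly many commutators, and Section~\ref{sec:propagation} treats a positive proportion of the \(d\) digits at once. These are the two new steps. The remaining tools are standard, and are credited where they appear.

All implied constants are absolute. From now on \(n>12\) is not a power of \(2\), so \(d\geq1\) and \(t\geq3\). By \eqref{eq:dgk}, finitely many values of \(n\) affect only the constants, so we also assume in Sections~\ref{sec:linking}--\ref{sec:diameter} that \(n\) is large.

\section{Signed three-cycles and linking}
\label{sec:linking}

Write \([x]=\{x,\bar x\}\). We have
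\begin{equation}
  \sigma(x)\equiv2x\pmod{N-1},\qquad
  [x]=[y]\iff x\equiv\pm y\pmod{N-1}.
\label{eq:doubling}
\end{equation}
For \(g\in B\), let \(\supp g\) be the set of pairs containing a card moved by \(g\). A \emph{reflection} is an element \((x\ y)(\bar x\ \bar y)\) with \([x]\neq[y]\). The product of two reflections whose supports share exactly one pair is a signed \(3\)-cycle. The first lemma is the signed form of a classical commutator calculation.

\begin{lemma}\label{lem:overlap}
Let \(g,h\in B\) satisfy \(\supp g\cap\supp h=\{[x]\}\), \([gx]\neq[x]\) and \([hx]\neq[x]\). Then \(ghg^{-1}h^{-1}\) is a signed \(3\)-cycle with support \(\{[x],[gx],[hx]\}\).
\end{lemma}

\begin{proof}
The reflection \(\tau\) interchanging \(x\) and \(gx\) agrees with \(g\) on all cards of \(\supp h\). Hence \(ghg^{-1}h^{-1}=\tau\cdot h\tau h^{-1}\), and the second factor is the reflection interchanging \(hx\) and \(gx\).
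\end{proof}

If \([x]\neq[y]\), let \(\delta(x,y)\) be the least length of a signed \(3\)-cycle whose support contains \([x]\) and \([y]\). If \([x]=[y]\), put \(\delta(x,y)=0\).

\begin{lemma}\label{lem:linking}
Let \(x,y,z\in\Omega\) and \(g\in G\), and put \(L=\max\{\delta(x,y),\delta(y,z)\}\).
\begin{enumerate}[(i)]
\item \(\delta(gx,gy)\leq\delta(x,y)+2|g|\).
\item \(\delta(x,z)\leq120L\). If \([x],[y],[z]\) are distinct, they form the support of a signed \(3\)-cycle of length at most \(120L\).
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is conjugation. In (ii) we may assume that the three pairs are distinct. Take signed \(3\)-cycles realizing \(\delta(x,y)\) and \(\delta(y,z)\). Their supports meet, so they induce the alternating group on the union, which has \(3\), \(4\) or \(5\) elements. This group is transitive on \(3\)-subsets, and each of its elements is induced by a word of length less than \(60\) in the two cycles. Conjugate one of the cycles by a suitable such word.
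\end{proof}

The shuffle \(\sigma\) fixes \(0\) and pushes nearby cards away from it. This converts an element of bounded support into a signed \(3\)-cycle.

\begin{lemma}\label{lem:anchor}
Let \(g\in G\) satisfy \(|\supp g|\leq s\) and \([g(0)]\neq[0]\). Suppose that there are an integer \(h\geq0\) and a number \(R\), with \(2^{s^2+1}R<N-1\), such that for every \([x]\in\supp g\) the number \(2^hx\) is congruent modulo \(N-1\) to an integer \(x^*\) with \(|x^*|\leq R\). Then
\[
  \delta(0,g(0))\leq4|g|+4s^2 .
\]
\end{lemma}

\begin{proof}
Let \([x],[y]\in\supp g\) be different from \([0]\). Then \(x^*,y^*\neq0\), because \(N-1\) is odd. If \(\sigma^i[x]=[y]\) with \(1\leq i\leq s^2\), then \(2^ix^*\equiv\pm y^*\) by \eqref{eq:doubling}. The bound on \(R\) turns this congruence into the equality \(2^i|x^*|=|y^*|\), which determines \(i\). There are fewer than \(s^2\) choices of \(([x],[y])\). Hence some \(i\) with \(1\leq i\leq s^2\) satisfies \(\supp g\cap\sigma^i(\supp g)=\{[0]\}\). Apply Lemma~\ref{lem:overlap} to \(g\) and \(\sigma^ig\sigma^{-i}\).
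\end{proof}

\section{Residual coordinates and the two pile commutator}
\label{sec:residual}

Each card is uniquely \(x=tA+X\) with \(0\leq A<2^d\) and \(0\leq X<t\). Let \(\oplus\) denote bitwise addition modulo \(2\), with bit \(i\) the coefficient of \(2^i\). For \(0\leq v<2^d\), define
\[
  \alpha_v(tA+X)=t(A\oplus v)+X,\qquad \beta_v(x)=x\oplus v .
\]
We say that \(g\) has \emph{period} \(M\), where \(M\mid N\), if \(g\) preserves \([0,M)\) and \(g(bM+z)=bM+g(z)\) for \(0\leq z<M\) and all \(b\). If \(g\) has period \(M\) and \(M\mid n\), then the definition of \(\sigma\) gives
\begin{equation}
  \sigma g\sigma^{-1}(2y+a)=2g(y)+a\qquad(0\leq y<n,\ a\in\{0,1\}).
\label{eq:lifting}
\end{equation}

\begin{lemma}\label{lem:flips}
The permutations \(\alpha_v\) and \(\beta_v\) belong to \(G\) and have length at most \(2d\).
\end{lemma}

\begin{proof}
We have \(\alpha_{2^{d-1}}=\rho\) and \(\beta_1=\sigma\rho\sigma^{-1}\). By \eqref{eq:lifting}, conjugation by \(\sigma\) takes \(\alpha_{2^j}\) to \(\alpha_{2^{j+1}}\) and \(\beta_{2^j}\) to \(\beta_{2^{j+1}}\) for \(j\leq d-2\). So if \(v\) has bits \(v_0,\ldots,v_{d-1}\) and \(w=(\sigma\rho^{v_0})\cdots(\sigma\rho^{v_{d-1}})\), then \(\beta_v=w\sigma^{-d}\) and \(\alpha_v=\sigma^{-d}w\).
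\end{proof}

Put
\[
  c=(\alpha_1\beta_1)^2,\qquad |c|\leq8d .
\]
Up to conjugation and inversion, this is the commutator of \cite[Proposition~3.2]{Marsh} with \(k=2\). Both \(\alpha_1\) and \(\beta_1\) have period \(2t\), and on \(\mathbb Z/2t\mathbb Z\) they are \(z\mapsto z+t\) and \(z\mapsto z+(-1)^z\). Since \(t\) is odd, \(\alpha_1\beta_1\alpha_1\) is \(z\mapsto z-(-1)^z\). Therefore \(c\) has period \(2t\), and
\begin{equation}
  c(z)=z+2(-1)^z\qquad(z\in\mathbb Z/2t\mathbb Z).
\label{eq:commutator}
\end{equation}

Each pair contains exactly one even card \(2m\), and we call \(m\in[0,n)\) its \emph{index}. An element of \(B\) that preserves the parity of cards is determined by its action on indices. On an index \(m=tA+X\), with \(0\leq X<t\), we have
\begin{equation}
  c\colon m\mapsto tA+(X+1\bmod t),\qquad
  \alpha_{2v}\colon m\mapsto t(A\oplus v)+X,\qquad
  \beta_{2v}\colon m\mapsto m\oplus v .
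\label{eq:indices}
\end{equation}
For \(d\geq2\), the elements \(c,\alpha_2,\beta_2\) act in the same way on each \emph{block} \([2tb,2t(b+1))\) of indices. Within a block, and for \(X\in\mathbb Z/t\mathbb Z\), we write \(X\) for the index with residual coordinate \(X\) in the first half, and \(X'\) for the one in the second half. Thus \(\alpha_2\) interchanges \(X\) and \(X'\).

\begin{lemma}\label{lem:gamma}
Let \(d\geq2\). The element \(\gamma=\beta_2c^2\beta_2c^{-2}\) acts on each block as
\[
  (-1\ \ 1\ \ 1')(0\ \ 0'\ \ 2').
\]
\end{lemma}

\begin{proof}
Let \(\kappa\) be the product of the transpositions \((i\ \ i+1)\) for even \(i\) with \(2\leq i\leq t-3\), and \((i'\ \ (i+1)')\) for odd \(i\) with \(3\leq i\leq t-2\). By \eqref{eq:indices},
\[
  \beta_2=(0\ \ 1)(-1\ \ 0')(1'\ \ 2')\,\kappa,\qquad
  c^2\beta_2c^{-2}=(-1\ \ 0)(1\ \ 2')(0'\ \ 1')\,\kappa .
\]
Multiplying gives the result.
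\end{proof}

\section{A short three-cycle}
\label{sec:seed}

The element \(\gamma\) moves \(6\cdot2^{d-2}\) pairs. To bound the support when \(d\) is large, we compare \(\gamma\) with an exchange of long intervals whose endpoints cut through blocks.

\begin{lemma}\label{lem:exchange}
Let \(d\geq6\). Put \(e=d-1\) if \(t\geq5\) and \(e=d-2\) if \(t=3\), and let
\[
  F=[0,2^e)\cup[n/2-2^e,n/2).
\]
There is a parity preserving \(P\in G\) of length \(O(d)\) that sends an index \(m\) to \(m+n/2\bmod n\) if \(m\bmod n/2\) lies in \(F\), and fixes all other indices.
\end{lemma}

\begin{proof}
Let \(P(M,u)\) be the permutation of the cards, of period \(2M\), that sends \(z\) to \(z+M\bmod 2M\) if \(z\bmod M\in[0,u)\cup[M-u,M)\), and fixes \(z\) otherwise. We need \(P=P(n,2^{e+1})\). By \eqref{eq:lifting}, \(\sigma P(M,u)\sigma^{-1}=P(2M,2u)\) when \(2M\mid n\). It therefore suffices to write \(P(2t,4)\) for \(t\geq5\), and \(P(24,8)\) for \(t=3\), as a word of bounded length in the elements \eqref{eq:indices}. These two permutations lie in \(B\) and preserve parity, so we may calculate with indices. On each block,
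\[
  P(2t,4)=(-2\ \ {-2'})(-1\ \ {-1'})(0\ \ 0')(1\ \ 1'),
\]
where \(-X'\) means \((-X)'\).

\textbf{Case 1: \(t\geq7\).}
The conjugate \(c^3\alpha_2\gamma\alpha_2c^{-3}\) acts on each block as \((2'\ 4'\ 4)(3'\ 3\ 5)\). Only \(2'\) is moved by both this element and \(\gamma\). So their commutator acts on each block as a \(3\)-cycle on \(\{0,2',4'\}\). Conjugating by \(c^{-4}\), \(c^{-2}\) and \(\alpha_2c^{-4}\) gives \(3\)-cycles on
\[
  \{-4,-2',0'\},\qquad\{-2,0',2'\},\qquad\{-4',-2,0\}.
\]
Consecutive sets in this list meet, so the three cycles generate the alternating group on their seven points. Hence \((-2\ \ {-2'})(0\ \ 0')\) is a word of bounded length. Its product with its conjugate by \(c\) is \(P(2t,4)\).

In the other two cases we use the fact that a transitive group of degree \(m\) containing a \(p\)-cycle, where \(p\) is prime and \(m/2<p\leq m-3\), contains \(\Alt(m)\). Indeed such a group is primitive, and Jordan's theorem \cite[Theorem~3.3E]{DM} applies.

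\textbf{Case 2: \(t=5\).}
The group \(\langle c,\alpha_2,\beta_2\rangle\) is transitive on the indices \(0,\ldots,9\), and acts in the same way on every block. By \eqref{eq:indices},
\[
  c\beta_2=(0\ 2\ 4\ 6\ 8\ 5),\qquad
  (c\beta_2)^3\alpha_2c=(1\ 7\ 3\ 9\ 6\ 8\ 5).
\]
So the group contains \(\Alt(10)\), and hence \(P(10,4)\).

\textbf{Case 3: \(t=3\).}
The group generated by \(c\) and the \(\alpha_{2v},\beta_{2v}\) with \(v<8\) is transitive on the indices \(0,\ldots,23\), and repeats this action with period \(24\). The element \(c\beta_8\alpha_2\beta_6\) applies, in turn, \(m\mapsto m\oplus3\), the map that adds \(3\) if \(m\bmod6<3\) and subtracts \(3\) otherwise, \(m\mapsto m\oplus4\), and \(c\). It has the cycle
\[
  (3\ \ 8\ \ 13\ \ 22\ \ 23\ \ 20\ \ 17\ \ 15\ \ 9\ \ 4\ \ 12\ \ 6\ \ 7)
\]
of length \(13\). Its other cycles are shorter, so some power is a \(13\)-cycle. The group therefore contains \(\Alt(24)\). It thus contains \(P(24,8)\), which is a product of eight transpositions of these indices.

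The finite groups in Cases 2 and 3 do not depend on \(d\), so the words obtained have bounded length.
\end{proof}

\begin{proposition}\label{prop:seed}
We have \(\delta(0,1)=O(d)\).
\end{proposition}

\begin{proof}
\textbf{Case 1: \(d=1\).}
On cards, the element \(\theta=\sigma\beta_1\sigma^{-1}\) is
\[
  (0\ 2)(4\ 6)\cdots(2t-6\ \ 2t-4)\cdot(2t-2\ \ 1)\cdot(3\ 5)(7\ 9)\cdots(2t-3\ \ 2t-1).
\]
By \eqref{eq:commutator}, \(\theta\) and \(c^2\theta c^{-2}\) agree outside the pairs \([0],[1],[2]\). On these pairs they act as \((0\ 2)(1\ \bar1)(\bar0\ \bar2)\) and \((0\ \bar1)(2\ \bar2)(\bar0\ 1)\) respectively. Their product is the signed \(3\)-cycle \((0\ 1\ \bar2)(\bar0\ \bar1\ 2)\).

\textbf{Case 2: \(2\leq d<600\).}
The support of \(\gamma\) is bounded. Its even cards have the form \(x=2tA+2u\) with \(0\leq A\leq2^{d-1}\) and \(|u|\leq2\), and then
\[
  2^{d-1}x\equiv A+2^du\pmod{N-1}.
\]
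The right side is bounded and \(N\) is large, so Lemma~\ref{lem:anchor} applies. As \(\gamma\) sends the card \(0\) to the card \(2t\), we get \(\delta(0,2t)=O(1)\). Finally, \(\sigma^{d-1}\) fixes \(0\) and sends \(2t\) to \(1\).

\textbf{Case 3: \(d\geq600\).}
Take \(P\) and \(F\) from Lemma~\ref{lem:exchange}. The interval \([0,n/2)\) of indices consists of \(2^{d-3}\) blocks. Hence \(Q=P\gamma P\gamma^{-1}\) adds \(n/2\) to an index exactly when its residue modulo \(n/2\) lies in the symmetric difference
\[
  Z=F\mathbin{\triangle}\gamma(F),
\]
and fixes the other indices.

Write \(2^e=2tb+r\) with \(0\leq r<2t\). Then \(r\neq0\), since \(t\) is odd and greater than \(1\). The two intervals of \(F\) are separated by more than \(2t\) indices. So exactly two blocks are cut by \(F\), namely those numbered \(b\) and \(2^{d-3}-1-b\). The set \(Z\) lies in these two blocks, and \(|Z|\leq12\). In the first of them, \(F\) is an initial segment of length \(r\). In the second, the complement of \(F\) is an initial segment of length \(2t-r\). One of these segments has length between \(1\) and \(t\), so it contains the point \(0\) of its block but not \(\gamma(0)=0'\). Thus \(Z\neq\emptyset\).

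Choose \(tA+(X\bmod t)\in Z\). By Lemma~\ref{lem:gamma} we may take \(-1\leq X\leq2\). The element \(w=\alpha_{2A}c^{-X}\) sends this index to \(0\), and acts in the same way on both halves of \([0,n)\). The numbers of the two cut blocks are bitwise complements, so \(w\) sends these blocks to the first and last blocks of \([0,n/2)\). Consequently \(g=wQw^{-1}\) has length \(O(d)\), sends the card \(0\) to the card \(n\), and moves at most \(24\) pairs. Their even cards have the form \(x=jn+u\) with \(0\leq j\leq2\) and \(|u|\leq4t\). Then \(2x\equiv j+2u\pmod{N-1}\).

Since \(2^{577}\cdot9t<2^dt-1\), Lemma~\ref{lem:anchor} applies with \(s=24\), \(h=1\) and \(R=9t\). Hence \(\delta(0,n)=O(d)\), and \(\sigma(n)=1\) completes the proof.
\end{proof}

\section{Propagation through the digits}
\label{sec:propagation}

In this section \(x\sim y\) abbreviates \(\delta(x,y)=O(d)\). By Lemmas~\ref{lem:linking} and~\ref{lem:flips}, this relation is transitive, and is preserved by \(\alpha_v\), \(\beta_v\) and \(\sigma^{i}\) for \(|i|\leq d\). Each use of these rules enlarges the implied constant. Every relation below is derived by a bounded number of uses, so the constants remain absolute.

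\begin{lemma}\label{lem:short-range}
We have \(0\sim w\) for all \(w<\min\{t,2^d\}\).
\end{lemma}

\begin{proof}
Let \(s\in\mathbb Z\) and \(0\leq u<2^d\). As \(t\) is odd, there is \(v<2^d\) with \(tv+s\equiv0\pmod{2^d}\). Then \(\alpha_v\beta_u\alpha_v\) acts as
\begin{equation}
  x\longmapsto s+\bigl((x-s)\oplus u\bigr)
\label{eq:shifted-flip}
\end{equation}
on every card \(x\) such that \(0\leq x-s<2^d\) and both sides of \eqref{eq:shifted-flip} lie in \([0,t)\).

We first show that \(m-1\sim m\) for \(1\leq m<\min\{t,2^d\}\). For odd \(m\), apply \(\beta_{m-1}\) to the relation \(0\sim1\) of Proposition~\ref{prop:seed}. Applying \(\sigma\) to that relation gives \(0\sim2\), so \(1\sim2\). For even \(m\), apply \eqref{eq:shifted-flip} to \(1\sim2\), with \(s=1\) and \(u=m-2\).

Now let \(w\) be odd, and put \(m=(w+1)/2\). With \(s=m-2^{d-1}\) and \(u=m-1\), the map \eqref{eq:shifted-flip} sends \(m-1\) to \(0\) and \(m\) to \(w\). So \(0\sim w\). If \(w>0\) is even, then \(0\sim w-1\sim w\).
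\end{proof}

The next lemma is a Horner scheme, in the spirit of \cite{BKL}. Its cost is additive, which repeated use of Lemma~\ref{lem:linking}(ii) would not give.

\begin{lemma}\label{lem:horner}
Let \(1\leq f\leq d\), and suppose that \(\delta(0,w)\leq L\) for all \(w<2^f\). Then \(\delta(0,y)\leq r(2L+6d)\) for every integer \(r\geq0\) and every card \(y<2^{rf}\).
\end{lemma}

\begin{proof}
Write \(y=2^fy'+w\) with \(0\leq w<2^f\). Applying \(\beta_w\) gives \(\delta(0,y)\leq\delta(w,2^fy')+4d\). We claim that
\[
  \delta(w,2^fy')\leq\delta(0,2^fy')+2L .
\]
This is clear if \(w=0\). Otherwise some signed \(3\)-cycle \(g\) of length at most \(L\) sends \([w]\) to \([0]\). If \([2^fy']\in\supp g\), then the left side is at most \(L\). If not, then \(g\) fixes \(2^fy'\), and Lemma~\ref{lem:linking}(i) gives the claim.

Since \(\sigma^f(y')=2^fy'\), we conclude that \(\delta(0,y)\leq\delta(0,y')+2L+6d\). Now use induction on \(r\).
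\end{proof}

Put \(\ell=\lceil\log_2t\rceil\), so that \(\ell\geq2\) and \(2^{\ell-1}<t<2^\ell\). Lemma~\ref{lem:short-range} handles about \(\ell\) bits at cost \(O(d)\). When \(d\) is much larger than \(\ell\), we must handle many groups of \(\ell\) bits simultaneously.

\begin{proposition}\label{prop:parallel}
If \(d>12\ell\), then \(0\sim w\) for all \(w<2^{\lfloor d/2\rfloor}\).
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:short-range} and~\ref{lem:horner}, with \(f=\ell-1\) and \(r=6\), followed by a power of \(\sigma\), give
\begin{equation}
  0\sim2^iy\qquad\text{if }y<2^{3\ell}\text{ and }2^iy<2^d .
\label{eq:one-window}
\end{equation}
In particular \(tA\sim tA+X\) for \(X<t\), by applying \(\alpha_A\) to \(0\sim X\). Hence, for \(x,y,A,A'<2^d\) and \(X,X'<t\),
\begin{equation}
  x\sim y\iff0\sim x\oplus y,\qquad
  tA+X\sim tA'+X'\iff0\sim t(A\oplus A').
\label{eq:xor}
\end{equation}
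It follows that the properties \(0\sim x\) and \(0\sim tA\), for \(x,A<2^d\), are each preserved by bitwise sums of boundedly many terms.

\emph{Choice of windows.}
Let \(S=\lfloor2^{d-1}/t\rfloor\), so that \(S\geq2^{d-1-\ell}\), and let \(S_i\) be bit \(i\) of \(S\). If \(i+\ell\leq d-1\), then the bits \(S_i,\ldots,S_{i+\ell-1}\) form the number \(\lfloor2^\ell\xi\rfloor\), where \(\xi\) is the fractional part of \(2^{d-1-i-\ell}/t\). As \(1/t\leq\xi\leq1-1/t\) and \(t<2^\ell\), these \(\ell\) bits include both a \(0\) and a \(1\).

Choose \(p_1\in[\ell,2\ell)\) with \(S_{p_1}=1\). Given \(p_s<d/2\), let \(p_{s+1}\) be the largest \(p\in(p_s,p_s+\ell]\) with \(S_p=1\). Stop at the first term \(p_{m+1}\geq d/2\). For \(1\leq s\leq m\), choose \(q_s\in[p_s+\ell,p_s+2\ell)\) with \(S_{q_s}=0\), and put
\[
  i_s=p_s+1,\qquad R_s=\sum_{p_s<i\leq q_s}2^i,\qquad W_s=[i_s-\ell,\,p_s+3\ell).
\]
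Put also \(i_{m+1}=p_{m+1}+1\). By maximality, \(p_{s+2}>p_s+\ell\), so \(p_{s+8}>p_s+4\ell\). Thus the windows \(W_s\) and \(W_{s'}\) are disjoint whenever \(s\neq s'\) and \(s\equiv s'\pmod 8\). All windows lie in \([0,d)\). Call \(J\subseteq\{1,\ldots,m\}\) \emph{sparse} if it lies in one residue class modulo \(8\).

\emph{Parallel carries.}
We claim that
\begin{equation}
  0\sim t\sum_{s\in J}R_s\qquad\text{for every sparse }J .
\label{eq:comb}
\end{equation}
Let \(0\leq A\leq S\). Then \(tA<2^{d-1}\). Since \(0\sim2^{d-1}\), formula \eqref{eq:xor} gives
\[
  tA\sim tA+2^{d-1}=t(A+S)+X\qquad\text{for some }X<t .
\]
Hence \(0\sim t(A\oplus(A+S))\). Combining this with the case \(A=0\) gives \(0\sim tD\), where \(D=A\oplus S\oplus(A+S)\). Bit \(i\) of \(D\) is the carry into position \(i\) when \(A\) is added to \(S\).

For each \(s\in J\), give \(A\) the bit \(1\) in position \(p_s\), and the bit \(1-S_i\) in each position \(i\) with \(p_s<i<q_s\). Let all other bits of \(A\) be \(0\). Then \(A<2^{d/2+2\ell}\leq S\). For each \(s\in J\), a carry is created at \(p_s\), propagated, and absorbed at \(q_s\). No other carries occur. So \(D=\sum_{s\in J}R_s\), proving \eqref{eq:comb}.

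\emph{One window.}
Let \(\Delta_s\) be the set of numbers \((ta)\oplus\bigl(t(a\oplus R_s)\bigr)\), where \(a\) ranges over the nonnegative integers whose nonzero bits lie in \([i_s-\ell,i_s+\ell)\). For such \(a\), the nonzero bits of \(ta\) and of \(t(a\oplus R_s)\) lie in \(W_s\). The two products are congruent modulo \(2^{i_s}\), so every element of \(\Delta_s\) is divisible by \(2^{i_s}\). We claim that
\begin{equation}
  \text{for each odd }E<2^\ell,\text{ some element of }\Delta_s\text{ is congruent to }2^{i_s}E\pmod{2^{i_s+\ell}}.
\label{eq:local}
\end{equation}
Write \(a=2^{i_s-\ell}(2^\ell u+v)\) with \(0\leq u,v<2^\ell\), and put \(X=\lfloor tv/2^\ell\rfloor\). As \(v\) varies, \(X\) takes every value in \([0,t)\). Bitwise addition of \(R_s\) complements all \(\ell\) bits of \(u\). Therefore
\[
  \left\lfloor\frac{ta}{2^{i_s}}\right\rfloor=tu+X,\qquad
  \left\lfloor\frac{t(a\oplus R_s)}{2^{i_s}}\right\rfloor\equiv-t-tu+X\pmod{2^\ell}.
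\]
Since \(E+t\) is even, we can choose \(X<2^{\ell-1}<t\) with \(2X\equiv E+t\pmod{2^\ell}\). Then choose \(u\) with \(tu+X\equiv0\pmod{2^\ell}\). The two displayed numbers are now congruent to \(0\) and \(E\), proving \eqref{eq:local}.

\emph{Many windows.}
Let \(J\) be sparse. For \(s\in J\), let \(e_s\in\Delta_s\) arise from \(a_s\). Put \(A=\sum_{s\in J}a_s\) and \(D=\sum_{s\in J}R_s\). By \eqref{eq:comb} and \eqref{eq:xor}, \(tA\sim t(A\oplus D)\). The windows are disjoint, so both products are computed window by window, and both are less than \(2^d\). By \eqref{eq:xor} again,
\begin{equation}
  0\sim(tA)\oplus\bigl(t(A\oplus D)\bigr)=\bigoplus_{s\in J}e_s .
\label{eq:many-windows}
\end{equation}

\emph{Conclusion.}
Let \(w<2^{\lfloor d/2\rfloor}\). Put \(w_0=w\bmod2^{i_1}\) and \(w_1=w\oplus w_0\). Suppose that \(s\leq m\) and that \(w_s\) is divisible by \(2^{i_s}\). Every number below \(2^\ell\) is either odd or the bitwise sum of two odd numbers below \(2^\ell\). So by \eqref{eq:local} there are \(e_s,e_s'\in\Delta_s\cup\{0\}\) such that
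\[
  w_{s+1}=w_s\oplus e_s\oplus e_s'
\]
is divisible by \(2^{i_s+\ell}\), and hence by \(2^{i_{s+1}}\). The final term \(w_{m+1}\) is less than \(2^{d/2+3\ell}\) and is divisible by \(2^{i_{m+1}}\), where \(i_{m+1}>d/2\). Thus \eqref{eq:one-window} applies to \(w_{m+1}\), and also to \(w_0<2^{2\ell}\).

Group the nonzero \(e_s\) according to \(s\bmod8\), and do the same with the \(e_s'\). This writes \(w\) as the bitwise sum of \(w_0\), \(w_{m+1}\) and at most sixteen numbers of the form \eqref{eq:many-windows}. Hence \(0\sim w\).
\end{proof}

\begin{corollary}\label{cor:all-linked}
We have \(\delta(x,y)=O(\log n)\) for all cards \(x,y\).
\end{corollary}

\begin{proof}
Put \(f=\min\{d,\ell-1\}\) if \(d\leq12\ell\), and \(f=\lfloor d/2\rfloor\) otherwise. In both cases \(f\geq d/24\). By Lemma~\ref{lem:short-range} or Proposition~\ref{prop:parallel}, the hypothesis of Lemma~\ref{lem:horner} holds with \(L=O(d)\). Taking \(r=\lceil(\log_2N)/f\rceil\) gives \(\delta(0,y)=O(\log N)\) for every \(y\). Now apply Lemma~\ref{lem:linking}(ii).
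\end{proof}

\section{From linking to the diameter}
\label{sec:diameter}

It remains to control signs. A \emph{double sign change} is an element \((x\ \bar x)(y\ \bar y)\) with \([x]\neq[y]\).

\begin{proof}[Proof of Theorem~\ref{thm:three-cycles}]
By Corollary~\ref{cor:all-linked} and Lemma~\ref{lem:linking}(ii), there is \(L=O(\log n)\) such that any three pairs form the support of a signed \(3\)-cycle of length at most \(L\). Write \(x\approx y\) if \(x=y\), or if \(x\) and \(y\) lie in one cycle of a signed \(3\)-cycle of length at most \(L+2\).

We claim that \(x\approx y\) and \(x\approx\bar y\) for some \(x,y\) in different pairs. Suppose not. Then for \([x]\neq[y]\) exactly one of these relations holds, and it is witnessed by every signed \(3\)-cycle of length at most \(L\) whose support contains both pairs. As any three pairs support such a cycle, \(\approx\) is an equivalence relation. It has two classes, each containing one card from every pair. Conjugating a cycle of length at most \(L\) by a shuffle gives one of length at most \(L+2\), so both shuffles preserve \(\approx\). Hence \(G\) permutes the two classes. A double sign change does not do so, yet it lies in \(G\) by \eqref{eq:dgk}. This proves the claim.

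We therefore have signed \(3\)-cycles \(g,h\) of length \(O(L)\) with \(g(x)=y\) and \(h(x)=\bar y\). If the third pairs of their supports differ, conjugate \(h\) by a signed \(3\)-cycle of length at most \(L\) that avoids \([x]\) and \([y]\) and takes one third pair to the other. So we may assume that \(\supp g=\supp h\). Then \(h^{-1}g\) preserves every pair, is supported on at most three pairs, sends \(x\) to \(\bar x\), and is even. It is thus a double sign change of length \(O(L)\).

Conjugating it by at most two signed \(3\)-cycles of length at most \(L\) gives any prescribed double sign change. Finally, the eight signed \(3\)-cycles with a given support consist of any one of them, its inverse, and their conjugates by double sign changes that involve exactly one pair of the support. So all of them have length \(O(L)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
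Since \(|G:B'|\leq4\), every coset of \(B'\) in \(G\) contains an element of length at most \(3\). An element of \(B'\) induces an even permutation of the pairs, which is induced by a product of at most \(n\) signed \(3\)-cycles. What remains is a product of at most \(n/2\) double sign changes. All these factors have length \(O(\log n)\) by the preceding proof, giving the upper bound.

For the lower bound, fewer than \(2\cdot3^D\) elements have length at most \(D\), while \(|G|\geq2^{n-2}n!\).
\end{proof}

\section{Random perfect shuffles}
\label{sec:mixing}

We compare the random shuffle with a walk generated by a conjugacy class, following Diaconis and Saloff-Coste \cite{DSC}, and finish with the Fourier method of Diaconis and Shahshahani \cite{DS}. The walk \(g_T\) is neither reversible nor lazy, so we use words that are \emph{balanced}, meaning that the sum of their exponents in the generators \(\sigma\) and \(\sigma\rho\) is zero.

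Given reflections \(\tau_1,\tau_2\), either their supports share exactly one pair, or there is a reflection \(\tau_3\) whose support shares exactly one pair with each. In the second case \(\tau_1\tau_2=(\tau_1\tau_3)(\tau_3\tau_2)\). So \(\tau_1\tau_2\) is a product of at most two signed \(3\)-cycles. The signed \(3\)-cycles form one conjugacy class of \(B\), so by Lemma~\ref{lem:overlap} each is a commutator of two signed \(3\)-cycles. Commutators of words are balanced. By Theorem~\ref{thm:three-cycles}, there is thus an integer \(L\geq2\), with \(L=O(\log n)\), such that every product of two reflections has a balanced word of length at most \(L\).

For an irreducible unitary representation \(\pi\) of \(B\) and a reflection \(\tau\), put
\[
  M_\pi=\frac{\pi(\sigma)+\pi(\sigma\rho)}2,\qquad
  r_\pi=\frac{\operatorname{tr}\pi(\tau)}{\dim\pi}.
\]

\begin{lemma}\label{lem:comparison}
In operator norm,
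\[
  \|M_\pi^{3L}\|^2\leq\left(1+\frac{2(1-r_\pi^2)}{L}\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Fix a vector \(f_0\). Put \(f_i=M_\pi^if_0\) and \(e_i=\frac12\|\pi(\sigma)f_i-\pi(\sigma\rho)f_i\|\). The parallelogram law gives \(e_i^2=\|f_i\|^2-\|f_{i+1}\|^2\). For either shuffle \(s\),
\[
  \|\pi(s)f_i-f_{i+1}\|=\|\pi(s^{-1})f_{i+1}-f_i\|=e_i .
\]
Let \(w\) be a balanced word of length at most \(L\), and let \(L\leq i<2L\). Apply the letters of \(w\) one at a time, raising or lowering the subscript of \(f\) according to the exponent. The subscript returns to \(i\), so
\[
  \|\pi(w)f_i-f_i\|\leq\sum_k e_{i+h_k},
\]
where there are at most \(L\) terms, and the offsets \(h_k\in[-L,L)\) do not depend on \(i\). The Cauchy--Schwarz inequality now gives
\[
  \sum_{i=L}^{2L-1}\|\pi(w)f_i-f_i\|^2\leq L^2\sum_{j=0}^{3L-1}e_j^2
  =L^2\bigl(\|f_0\|^2-\|f_{3L}\|^2\bigr).
\]
Average this over \(w=\tau_1\tau_2\), where \(\tau_1,\tau_2\) are independent uniform reflections. By Schur's lemma, the average of \(\pi(w)\) is the scalar \(r_\pi^2\). So the left side has average
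\[
  2(1-r_\pi^2)\sum_{i=L}^{2L-1}\|f_i\|^2\geq2L(1-r_\pi^2)\|f_{3L}\|^2 .
\]
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
The irreducible representations of \(B\) are indexed by pairs \((\lambda,\mu)\) of Young diagrams with \(n\) boxes in total \cite[Section~5.5]{GP}. The dimension is the number of standard fillings of the pair with \(1,\ldots,n\). The formula for induced characters and Frobenius's formula at a transposition give
\[
  r_\pi=\frac{\cont(\lambda)+\cont(\mu)}{\binom n2},
\]
where \(\cont\) is the sum, over all boxes, of the column number minus the row number.

Let \(n-j\) be the greatest length of a row or column of \(\lambda\) or \(\mu\). The case \(j=0\) gives exactly the four linear characters. A row of length \(m\) contributes at most \(m(m-1)/2\) to the numerator, and a column of length \(m\) contributes at least \(-m(m-1)/2\). Hence
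\[
  |r_\pi|\leq\frac{n-j-1}{n-1}\leq1-\frac jn,\qquad 1-r_\pi^2\geq\frac jn .
\]
By Lemma~\ref{lem:comparison}, \(\|M_\pi^{T}\|\leq\exp(-jq/(2nL))\) whenever \(q\) is a positive integer and \(T\geq3Lq\).

The longest line is the first row or first column of one of the two diagrams. A standard filling is determined by the set of entries in that line, together with a standard filling of the remaining pair of diagrams, which has \(j\) boxes. So the sum of \((\dim\pi)^2\) over the representations with a given \(j\) is at most
\[
  4\binom nj^22^jj!\leq\frac{4(2n^2)^j}{j!}.
\]

Let \(u_T\) be the uniform distribution on \(\sigma^TK\). For \(T\geq1\), the image of \(g_T\) in \(B/B'\) is uniform on \(\sigma^TK/B'\). So the law of \(g_T\) and \(u_T\) have the same Fourier transform at the linear characters. At every other \(\pi\), their transforms are \(M_\pi^T\) and \(0\). Fourier inversion on \(B\) gives, for \(T\geq3Lq\) and \(g\in B\),
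\[
  |K|\,\bigl|\Pr(g_T=g)-u_T(g)\bigr|
  \leq\sum_{\dim\pi>1}(\dim\pi)^2\,\|M_\pi^T\|
  \leq4\sum_{j\geq1}\frac{\bigl(2n^2e^{-q/(2nL)}\bigr)^j}{j!}.
\]
For \(q=\lceil2nL\log(16n^2/\eta)\rceil\), the right side is at most \(4(e^{\eta/8}-1)\leq\eta\). Since \(L=O(\log n)\), this proves the first assertion. The second follows by taking \(\eta=1/2\) and two consecutive values of \(T\), because \(G=\sigma^TK\cup\sigma^{T+1}K\).
\end{proof}

\section{Consequences and scope}
\label{sec:scope}

If \(N=2^d\), then \(G_n\) has order \(d2^d\), and its elements are the \(\beta_v\sigma^i\) with \(0\leq i<d\). Lemma~\ref{lem:flips} and counting show that its diameter is of order \(\log n\). Together with Theorem~\ref{thm:diameter}, this gives the order of the diameter for every even deck size.

The result also passes to the horseshoe shuffles of \cite{BDG}, in which one half of the deck is reversed before interlacing. Label each pair by its card \(x<n\). Then \(\sigma\) and \(\sigma\rho\) induce
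\[
  x\mapsto\min\{2x,\,2n-1-2x\},\qquad x\mapsto\min\{2x+1,\,2n-2-2x\}.
\]
For even \(n\) these are the two horseshoe shuffles of a deck of \(n\) cards. Passing to a quotient does not increase the diameter, and the counting bound still applies.

\begin{corollary}
Let \(n>12\) be even and not a power of \(2\). The group generated by the two horseshoe shuffles of \(n\) cards, which is \(\Alt(n)\) or \(\Sym(n)\), has diameter of order \(n\log n\) with respect to them.
\end{corollary}

Three limitations should be noted. The sharp order in Theorem~\ref{thm:diameter} allows inverse shuffles. For words without inverses, and for the mixing time, a factor of order \(\log^2n\) separates our upper and lower bounds. The constants have not been optimized, and they give no useful numerical bound for a deck of \(52\) cards. Finally, we prove nothing about the diameters of the groups on \(k\geq3\) piles classified in \cite{Marsh,XZZZ}.

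\end{document}
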